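\documentclass[12pt, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[scale=0.8]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Real}{\mathbb R}
\newcommand{\Int}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Raising mean dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that every homeomorphism of a compact metrizable space with positive mean dimension has a factor of infinite mean dimension. Neither minimality nor the marker property is assumed. The largest mean dimension of a factor of a homeomorphism is therefore always zero or infinity. A factor of infinite mean dimension is also obtained for every amenable group action with the uniform Rokhlin property and positive mean dimension.
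\end{abstract}

\maketitle

\section{Introduction}

In \cite{Gromov} and \cite{LW}, mean dimension was introduced as a measure of the size of dynamical systems of infinite entropy. It differs from entropy in one basic respect: it can go up, as well as down, on passing to a factor. (A Peano map induces a factor map from the shift over an interval, which has mean dimension one, onto the shift over the Hilbert cube.) For a given system there are thus two questions: how far can its mean dimension be lowered, and how far can it be raised?

The first question goes back, for entropy, to Shub and Weiss (\cite{SW}) and Lindenstrauss (\cite{Lin-95}, \cite{Lin-99}). For mean dimension, it was shown by Shi in \cite{Shi-lower} that a system with the marker property has factors of arbitrarily small mean dimension which separate points. (Systems with no non-trivial factor of mean dimension zero are studied in \cite{LW}, \cite{JQ}, and \cite{BL}.) The answer to the second question appears to have been known only in examples, such as the one above. In the present paper, it is given for every homeomorphism of positive mean dimension:

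\begin{thm}[Theorem \ref{main}]\label{intro-main}
Let $T$ be a homeomorphism of a compact metrizable space $X$ with $\mdim(X, T) > 0$. Then $(X, T)$ has a factor of infinite mean dimension. Moreover, the mean dimensions of the factors of $(X, T)$ are dense in $[0, \infty]$.
\end{thm}

In particular, there is a zero--infinity law, valid without any hypothesis:

\begin{thm}[Corollary \ref{dichotomy}]
For any homeomorphism of a compact metrizable space, either every factor has mean dimension zero, or some factor has infinite mean dimension.
\end{thm}

Consequences for embeddings into cubical shifts, and for the radius of comparison of crossed product C*-algebras, are given in Corollaries \ref{embedding} and \ref{radius}. The argument also applies to other groups, if Rokhlin towers are available:

\begin{thm}[Theorem \ref{main-URP}]
The conclusions of Theorem \ref{intro-main} hold for every action of a countably infinite amenable group which has the uniform Rokhlin property and positive mean dimension. In particular, they hold for free minimal $\Int^d$-actions of positive mean dimension.
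\end{thm}

The corresponding statement for covering dimension is easy: a compact metrizable space of positive dimension maps onto an interval, and hence onto the Hilbert cube. This reasoning has no direct dynamical version. A minimal system does not map onto a full shift, and if its mean dimension is finite, then a generic equivariant map into a large cubical shift is an embedding (\cite{Lin-99}). Nor is infinite entropy enough, as all factors of a uniquely ergodic system have mean dimension zero (\cite{SW}, \cite{LW}). The difficulty is that the values of a function along an orbit can at best be prescribed at most times. The values at the remaining times might record enough information to undo the identifications made by a Peano map.

The proof has three parts. In Section \ref{sec-fixed}, it is shown that the lower bounds provided by mean dimension persist if arbitrarily many auxiliary fixed point equations are imposed. In Section \ref{sec-ports}, this is used to construct maps $X \to [-1, 1]^5$ whose values can be prescribed at most of the times at which they are read. (Since a system need not have markers---see \cite{TTY} and \cite{Shi-marker}---a small part of this freedom is spent on writing markers into the orbit.) In Section \ref{sec-raising}, these maps are composed with a map of $[-1, 1]^5$ onto the Hilbert cube which has sections over many two-dimensional polyhedra. A dimension count shows that each value which fails to be prescribed spoils at most twelve others, however many coordinates of the Hilbert cube are used.

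Several tools are borrowed. The counting of zeros in general position comes from \cite{LW} and \cite{Lin-99}, and the tilings of Section \ref{sec-ports} are a variant of the Voronoi tilings of \cite{GLT}. Lemma \ref{decoding} uses the code of Reed and Solomon (\cite{RS}), and Lemma \ref{peano} is a weak form of the known existence of $n$-invertible maps (see \cite{Dra}). Cube-valued coordinates extracted from a nearly optimal cover, and the passage to many copies of a block, also occur, for a different purpose, in \cite{OAI} and \cite{EN-rc}.

\section{Mean dimension and the number $w(f)$}

Throughout the paper, $\Gamma$ is a countably infinite amenable group, acting on a non-empty compact metrizable space $X$. A factor is an image of $X$ under an equivariant map, and all maps are understood to be continuous. Put $I = [-1, 1]$. Euclidean spaces carry the maximum norm.

A statement is said to hold for all sufficiently invariant $\Omega$ if there are a finite set $W \subseteq \Gamma$ and $\eps > 0$ such that it holds for every finite set $\Omega \subseteq \Gamma$ with $\abs{W\Omega \setminus \Omega} < \eps\abs{\Omega}$.

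\begin{defn}[\cite{LW}]
The order of a finite open cover is the largest number of its members with a common point, minus one. Denote by $\mathcal D(\alpha)$ the smallest order of a finite open cover refining $\alpha$. Then
$$\mdim(\alpha) = \lim_{\Omega} \frac{1}{\abs{\Omega}} \mathcal D\Big(\bigvee_{g \in \Omega} g^{-1}\alpha\Big) \quad \text{and} \quad \mdim(X, \Gamma) = \sup_\alpha \mdim(\alpha),$$
where the limit is taken as $\Omega$ becomes more and more invariant, and $\alpha$ runs over the finite open covers of $X$.
\end{defn}

\begin{defn}
Let $Z$ be a compact metrizable space, let $J$ be a finite set, and let $f: Z \to \Real^J$. A map $h: Z \to \Real^J$ will be called \emph{admissible} for $f$ if
$$\abs{f_j(z)} \geq 1 \quad \Longrightarrow \quad h_j(z) f_j(z) > 0, \qquad z \in Z,\ j \in J.$$
A map on $Z \times I^p$ will be called admissible if it is so for each value of the second variable. Denote by $\nu(y)$ the number of zero coordinates of a vector $y$, and set
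$$w(f) = \min\{\max_{z \in Z} \nu(h(z)) : \text{$h$ is admissible for $f$}\}.$$
\end{defn}

Note that $w(f)$ does not increase if a coordinate of $f$ is deleted, and increases by at most one if a coordinate is added.

\begin{rem}\label{open}
Assume that $\nu(h(z)) \leq q$ for all $z \in Z$. The vectors with more than $q$ zero coordinates form a closed set, disjoint from the compact set $h(Z)$. So there is $\delta > 0$ such that
\begin{equation}\label{margin}
\abs{\{j \in J : \abs{h_j(z)} \leq \delta\}} \leq q, \quad z \in Z.
\end{equation}
If $h$ is admissible, one may also assume that $\abs{h_j(z)} > \delta$ whenever $\abs{f_j(z)} \geq 1$. Then any map within $\delta$ of $h$ is admissible and has at most $q$ zero coordinates at each point.
\end{rem}

Denote by $\alpha_f$ the join of the open covers $\{\{f_j < 1\}, \{f_j > -1\}\}$, $j \in J$.

\begin{lem}\label{w=D}
One has $w(f) = \mathcal D(\alpha_f)$.
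\end{lem}

\begin{proof}
Let $\beta$ be a refinement of $\alpha_f$ of order $\mathcal D(\alpha_f)$, with a partition of unity $(\phi_U)_{U \in \beta}$. No $U \in \beta$ meets both $\{f_j \geq 1\}$ and $\{f_j \leq -1\}$. Choose vectors $v_U \in \Real^J$ such that $v_{U, j} > 0$ if $U$ meets the first of these sets, $v_{U, j} < 0$ if $U$ meets the second, and all minors of the matrix $(v_{U, j})$ are non-zero. Then $h = \sum_U \phi_U v_U$ is admissible. If exactly $r$ of the numbers $\phi_U(z)$ are non-zero, then the condition on the $r \times r$ minors gives $\nu(h(z)) \leq r - 1 \leq \mathcal D(\alpha_f)$.

Conversely, let $h$ be admissible with $\nu(h) \leq q = w(f)$, and let $\delta$ be as in Remark \ref{open}. Truncating the coordinates of $h/\delta$ to $I$, one obtains a map $h'$ from $Z$ to the $q$-skeleton of $I^J$ such that $h'_j = \pm 1$ wherever $\pm f_j \geq 1$. The join of the covers $\{\{t_j < 1\}, \{t_j > -1\}\}$ of this skeleton has a refinement of order at most $q$, and its pull-back by $h'$ refines $\alpha_f$.
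\end{proof}

For a map $f$ from $X$ to a Euclidean space and a finite set $\Omega \subseteq \Gamma$, write $f^\Omega(x) = (f(gx))_{g \in \Omega}$. By Lemma \ref{w=D},
\begin{equation}\label{limit}
\mdim(\alpha_f) = \lim_\Omega \frac{w(f^\Omega)}{\abs{\Omega}}.
\end{equation}

\begin{lem}\label{positive}
If $\mdim(X, \Gamma) > 0$, then $\mdim(\alpha_f) > 0$ for some $f: X \to \Real$.
\end{lem}

\begin{proof}
Pick $\alpha = \{U_1, ..., U_n\}$ with $\mdim(\alpha) > 0$. Choose closed sets $C_i \subseteq U_i$ which cover $X$, and functions $f_i$ equal to $1$ on $C_i$ and to $-1$ outside $U_i$. Then $\alpha_{f_1} \vee \cdots \vee \alpha_{f_n}$ refines $\alpha$. Since $\mathcal D$ is subadditive (\cite{LW}), one has $\sum_i \mdim(\alpha_{f_i}) > 0$.
\end{proof}

Recall the quasi-tiling theorem, in the following form:

\begin{thm}[\cite{OW}; see also Chapter 4 of \cite{KL}]\label{tiling}
For any F{\o}lner sequence and any $\eps > 0$, there is a finite collection $\mathcal F$ of members of the sequence with the following property. For every sufficiently invariant $\Omega$, there is a finite list of tiles $Fg \subseteq \Omega$, with $F \in \mathcal F$ and $g \in \Gamma$, whose union has at least $(1 - \eps)\abs{\Omega}$ elements, and whose cardinalities add up to at most $(1 + \eps)\abs{\Omega}$.
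\end{thm}

(The sequence is often assumed to be increasing. This can be arranged by passing to a subsequence and translating on the right.)

\section{The fixed point property of $w(f)$}\label{sec-fixed}

In this section, let us show that the zeros guaranteed by \eqref{limit} can be found at a point which also solves any given fixed point equation (Theorem \ref{fixed}). The first step is the observation that a suitable perturbation of an admissible map can be read off from any point at which it has nearly the maximal number of zeros.

\begin{lem}\label{decoding}
Let $f: Z \to \Real^J$, let $k \geq 1$ be an integer, and let $q, r \geq 0$ be real numbers with $w(f) \leq q$ and $k + 2r \leq q$. Then there are an admissible map $h: Z \times I^k \to \Real^J$ and a map $D: Z \to I^k$ such that, for all $z \in Z$ and $v \in I^k$,
\begin{enumerate}
\item $\nu(h(z, v)) \leq q$, and
\item if $D(z) \neq v$, then $\nu(h(z, v)) < q - r$.
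\end{enumerate}
\end{lem}

\begin{proof}
Pick an admissible map $h_0: Z \to \Real^J$ with $\nu(h_0) \leq q$, and pick $\delta$ as in Remark \ref{open}. Choose distinct numbers $a_j \in [0, 1]$, $j \in J$, and set
$$E(v)_j = \frac{\delta}{k}(v_1 + v_2 a_j + \cdots + v_k a_j^{k-1}), \qquad h(z, v) = h_0(z) - E(v).$$
Since $\norm{E(v)} \leq \delta$, the map $h$ is admissible and satisfies (1).

Consider the closed set
$$G = \{(z, v) \in Z \times I^k : \nu(h(z, v)) \geq q - r\}.$$
Let $(z, v), (z, v') \in G$. The zero coordinates of $h(z, v)$ and of $h(z, v')$ all belong to the set $\{j : \abs{h_0(z)_j} \leq \delta\}$, which has at most $q$ elements by \eqref{margin}. So these two vectors have at least $q - 2r \geq k$ zero coordinates in common. Two polynomials of degree less than $k$ which agree at $k$ points are equal, and hence $v = v'$. Thus, by compactness, $G$ is the graph of a continuous map from a closed subset of $Z$ to $I^k$. Any extension $D$ of this map to $Z$ satisfies (2).
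\end{proof}

\begin{lem}\label{absorb}
Let $f: Z \to \Real^J$ and $f': Z \to \Real^{J'}$. Let $\Phi: Z \times I^p \to I^p$, where $p \geq 1$, and let $H: Z \times I^p \to \Real^{J'}$ be admissible for $f'$. Assume that, for some $m \geq 0$,
$$\Phi(z, t) = t \quad \Longrightarrow \quad \nu(H(z, t)) \leq m.$$
If $q \geq \max\{w(f),\ p + 2\abs{J'}\}$, then $w(f \oplus f') \leq q + m$.
\end{lem}

\begin{proof}
Apply Lemma \ref{decoding} to $f$, with $k = p$ and $r = \abs{J'}$. The map
$$z \mapsto h(z, \Phi(z, D(z))) \oplus H(z, D(z))$$
is admissible for $f \oplus f'$. If $\Phi(z, D(z)) = D(z)$, then its two summands have at most $q$ and $m$ zero coordinates, respectively. Otherwise, the first summand has fewer than $q - \abs{J'}$ zero coordinates, and the total is less than $q$.
\end{proof}

\begin{thm}\label{fixed}
Let $f: X \to \Real$, put $c = \mdim(\alpha_f)$, and let $\eps > 0$. Then every sufficiently invariant $\Omega$ has the following property: for any $p \geq 1$, any $\Phi: X \times I^p \to I^p$, and any $H: X \times I^p \to \Real^\Omega$ which is admissible for $f^\Omega$, there is $(x, t) \in X \times I^p$ such that
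$$\Phi(x, t) = t \quad \text{and} \quad \nu(H(x, t)) \geq (c - \eps)\abs{\Omega}.$$
\end{thm}

Note that $p$ is allowed to be arbitrarily large in comparison with $\abs{\Omega}$.

\begin{proof}
If $\eps \geq c$, this is Brouwer's theorem. Let $\eps < c$, and assume that the statement fails. Then there are a F{\o}lner sequence $(F_n)$ and, for each $n$, data $p_n$, $\Phi_n$, $H_n$ as in the statement, such that
$$\Phi_n(x, t) = t \quad \Longrightarrow \quad \nu(H_n(x, t)) \leq (c - \eps)\abs{F_n}.$$
For any $g \in \Gamma$, the maps $\Phi_n(gx, t)$ and $H_n(gx, t)$ have the same property with respect to $f^{F_n g}$.

Choose $\eps' > 0$ with $(c - \eps)(1 + \eps') + \eps' < c$. Apply Theorem \ref{tiling} to $(F_n)$ and $\eps'$, and set
$$q_0 = \max\{p_n + 2\abs{F_n} : F_n \in \mathcal F\}.$$
Let $\Omega$ be sufficiently invariant, with tiles $\Omega_1, ..., \Omega_l$. Starting with no coordinates, and applying Lemma \ref{absorb} once for each tile, one obtains by induction
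$$w(f^{\Omega_1} \oplus \cdots \oplus f^{\Omega_i}) \leq q_0 + (c - \eps)(\abs{\Omega_1} + \cdots + \abs{\Omega_i}), \quad i = 1, ..., l.$$
On deleting repeated coordinates and adding the missing ones, it follows that
$$w(f^\Omega) \leq q_0 + (c - \eps)(1 + \eps')\abs{\Omega} + \eps'\abs{\Omega}.$$
Since $q_0$ does not depend on $\Omega$, this contradicts \eqref{limit}.
\end{proof}

\section{Controllable ports}\label{sec-ports}

\subsection{Ports and blocks}

By a \emph{port} let us mean a pair of maps $\chi: X \to [0, 1]$ and $u: X \to I^5$. (The value of $u$ will be read only where $\chi$ is non-zero.) Given a finite family of ports $(\chi_l, u_l)_{l \in L}$, write
$$\chi_j(x) = \chi_l(gx) \quad \text{and} \quad u_j(x) = u_l(gx), \qquad j = (g, l) \in \Gamma \times L.$$

\begin{defn}\label{controllable}
Let $\rho, \eta > 0$. A finite family of ports will be called \emph{$(\rho, \eta)$-controllable} if every member $\Omega$ of some F{\o}lner sequence has the following two properties, where $J = \Omega \times L$:
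\begin{enumerate}
\item For every $x \in X$,
$$\abs{\{j \in J : \chi_j(x) > 0\}} \leq (1 + \eta)\rho\abs{\Omega}.$$
\item For any $p \geq 1$, any $\Phi: X \times I^p \to I^p$, and any $\tau: X \times I^p \to (I^5)^J$, there is $(x, t)$ such that $\Phi(x, t) = t$ and
$$\abs{\{j \in J : \chi_j(x) = 1,\ u_j(x) = \tau_j(x, t)\}} \geq (1 - \eta)\rho\abs{\Omega}.$$
\end{enumerate}
\end{defn}

For the rest of this section, fix $f: X \to \Real$ with $c = \mdim(\alpha_f) > 0$, and fix $\rho \in (0, c/20]$.

Let $\eps \in (0, c/20]$. Call a finite set $F \subseteq \Gamma$ \emph{good} (for $\eps$) if
$$\abs{F} \geq 1/\eps \quad \text{and} \quad w(f^F) \leq (c + \eps)\abs{F}.$$
All sufficiently invariant sets are good, and so are right translates of good sets. For a good set $F$, put $n_F = \lceil \rho\abs{F} \rceil$, so that
\begin{equation}\label{nF}
\rho\abs{F} \leq n_F \leq (\rho + \eps)\abs{F} \leq \frac{c}{10}\abs{F}.
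\end{equation}
Lemma \ref{decoding} applies to $f^F$ with $k = 5n_F$, $q = (c + \eps)\abs{F}$, and $r = c\abs{F}/4$. Denote the resulting maps by
$$h_F: X \times (I^5)^{n_F} \to \Real^F \quad \text{and} \quad D_F: X \to (I^5)^{n_F}.$$

A \emph{block} $b$ in $\Omega$ consists of a good set $F_b$, an element $g_b \in \Gamma$ with $F_b g_b \subseteq \Omega$, and a weight $\xi_b: X \to [0, 1]$.

\begin{lem}\label{blocks}
Let $\Omega$ have the property of Theorem \ref{fixed} with respect to $f$ and $\eps$. Consider a finite family of blocks in $\Omega$ such that, for each $x \in X$,
\begin{enumerate}
\item the sets $F_b g_b$ with $\xi_b(x) > 0$ are mutually disjoint, and
\item the sets $F_b g_b$ with $\xi_b(x) = 1$ cover all but at most $2\eps\abs{\Omega}$ elements of $\Omega$.
\end{enumerate}
Then, for any $\Phi: X \times I^p \to I^p$ and any maps $\tau_b: X \times I^p \to (I^5)^{n_{F_b}}$, there is $(x, t)$ such that $\Phi(x, t) = t$ and
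\begin{equation}\label{failure}
\sum \{\abs{F_b} : \xi_b(x) = 1,\ D_{F_b}(g_b x) \neq \tau_b(x, t)\} \leq \frac{16\eps}{c}\abs{\Omega}.
\end{equation}
\end{lem}

Let us say that a block with $\xi_b(x) = 1$ \emph{fails} if it contributes to this sum, and \emph{succeeds} otherwise.

\begin{proof}
For each $\omega \in \Omega$, set
$$H_\omega(x, t) = \Big(1 - \sum_b \xi_b(x)\Big) f(\omega x) + \sum_b \xi_b(x)\, h_{F_b}(g_b x, \tau_b(x, t))_{\omega g_b^{-1}},$$
where the sums run over the blocks with $\omega \in F_b g_b$. By (1), this is a convex combination. If $\abs{f(\omega x)} \geq 1$, then all the numbers being combined have the sign of $f(\omega x)$. So $H$ is admissible for $f^\Omega$.

Let $(x, t)$ be as provided by Theorem \ref{fixed}, and denote the left-hand side of \eqref{failure} by $\Delta$. A block with $\xi_b(x) = 1$ contains at most $(c + \eps)\abs{F_b}$ zero coordinates of $H(x, t)$, and this bound is reduced by $c\abs{F_b}/4$ if the block fails. Together with (2), this gives
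$$(c - \eps)\abs{\Omega} \leq \nu(H(x, t)) \leq 2\eps\abs{\Omega} + (c + \eps)\abs{\Omega} - \frac{c}{4}\Delta,$$
which is \eqref{failure}.
\end{proof}

\subsection{Writing markers into an orbit}

\begin{prop}\label{ports-Z}
Let $\Gamma = \Int$, acting by a homeomorphism $T$. Then, for any $\eta > 0$, there is a $(\rho, \eta)$-controllable family of ports.
\end{prop}

\begin{proof}
Choose an integer $\kappa \geq 2$ so large that $\eps := \kappa^{-2}$ satisfies
\begin{equation}\label{kappa}
\eps \leq \min\Big\{\frac{c}{20},\ \eta\rho\Big\} \quad \text{and} \quad 2\eps + \frac{16\eps}{c} + \frac{1}{\kappa} + \frac{32}{c\kappa} \leq \eta.
\end{equation}
In this proof, half-open intervals are intervals of integers. Choose $N$ such that $F = [0, N)$ is good. Write $n = n_F$ and $D = D_F = (D_1, ..., D_n)$, and denote by $d: X \to I$ the first real coordinate of $D$. Choose an integer $R \geq 36N/\eps$, and set $P = \kappa RN$.

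\emph{The markers.} Denote by $S$ the closed set of points $x$ such that $d(T^{iN}x) = i/R$ for at least $R/2$ values of $i \in [0, R)$. Denote by $S' \supseteq S$ the open set of points $x$ such that
$$\abs{d(T^{iN}x) - \frac{i}{R}} < \frac{1}{2R}$$
for at least $R/2$ values of $i \in [0, R)$. Choose $\phi: X \to [0, 1]$ equal to $1$ on $S$ and to $0$ outside $S'$. Call $m \in \Int$ a marker of $x$ if $\phi(T^m x) > 0$.

Each marker $m$ gives at least $R/2$ integers $k = m + iN$, with $i \in [0, R)$, for which $\abs{d(T^k x) - i/R} < 1/(2R)$. Such an integer $k$ determines $i$, and hence $m$. Therefore,
\begin{equation}\label{sparse}
\text{among any $\ell$ consecutive integers there are at most $2(\ell + RN)/R$ markers of $x$.}
\end{equation}

\emph{The ports.} For $x \in X$, $m \in \Int$, and $\omega \in \Real$, set
$$s_m(x, \omega) = P^2\phi(T^m x) - (\omega - m)^2 - 1,$$
and then
$$\mu_m = s_m - \max\{0,\ \max_{m' \neq m} s_{m'}\} \quad \text{and} \quad \mu_* = -\max_{m} s_m.$$
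These functions are continuous, since locally only finitely many terms affect the maxima. At any point $(x, \omega)$, at most one of the functions $\mu_*$ and $\mu_m$, $m \in \Int$, is strictly positive. With $\vartheta(t) = \min\{1, \max\{0, t\}\}$, define
\begin{align*}
\xi_g(x) &= \sum_{m \in g + N\Int} \vartheta\Big(\min_{\omega \in [g, g + N)} \mu_m(x, \omega)\Big), && g \in \Int, \\
\xi^*_g(x) &= \vartheta\Big(\min_{\omega \in [g, g + N)} \mu_*(x, \omega)\Big), && g \in N\Int.
\end{align*}
The sum has at most one non-zero term, and this term has $\abs{m - g} < P$. So these are continuous functions from $X$ to $[0, 1]$. If two distinct members of this family of functions are positive at $x$, then their intervals $[g, g + N)$ are disjoint. Indeed, a common point of the intervals would determine the same index $m$ (or $*$) for both, and hence the same residue of $g$ modulo $N$.

Put $\chi = \xi_0$, and note that $\xi_g(x) = \chi(T^g x)$. Let us show that the ports
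$$(\chi, D_1), ..., (\chi, D_n)$$
are $(\rho, \eta)$-controllable. Take $\Omega = [0, \Lambda)$, where $\Lambda \geq 10P$ is any multiple of $P$ large enough for Theorem \ref{fixed} to apply. The integers $g$ with $\chi(T^g x) > 0$ are at least $N$ apart. Since $n\Lambda/N \leq (\rho + \eps)\Lambda \leq (1 + \eta)\rho\Lambda$, Definition \ref{controllable}(1) holds.

\emph{The blocks.} Divide $\Omega$ into periods $[aP, (a + 1)P)$, and call $[aP, aP + RN)$ the head of such a period. Consider the following blocks, all of the form $[g, g + N)$:
\begin{enumerate}
\item[(i)] those with $g = aP + iN$, $i \in [0, R)$, which fill the heads, with weight $1$;
\item[(ii)] those contained in $\Omega$ and disjoint from the heads, with weight $\xi_g$;
\item[(iii)] those contained in $\Omega$ and disjoint from the heads, with $g \in N\Int$ and weight $\xi^*_g$.
\end{enumerate}
They satisfy Condition (1) of Lemma \ref{blocks}. To verify Condition (2), fix $x$, and omit it from the notation. Consider the sets
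$$V_m = \{\omega \in \Real : \mu_m(\omega) \geq 0\} \subseteq W_m = \{\omega \in \Real : s_m(\omega) \geq -1\} \subseteq [m - P, m + P].$$
For $m' \neq m$, the function $s_m - s_{m'}$ is affine, with slope of absolute value at least $2$. Also,
\begin{equation}\label{concave}
s_m(\omega) = \frac{s_m(\omega - 1) + s_m(\omega + 1)}{2} + 1.
\end{equation}
The sets $V_m$ and $W_m$ are compact intervals, and $V_m$ is empty if $m$ is not a marker. Call the end points of $V_m$ and $W_m$, for $m$ a marker, the cut points.

Let $\omega$ be an integer such that the real interval $U = [\omega - N, \omega + N]$ contains no cut point. Let us show that $\omega \in [g, g + N)$ for some $g$ with $\xi_g = 1$ or $\xi_g^* = 1$.

If $U$ meets some $V_m$, then $U \subseteq V_m$. For any integer $\omega'$ with $\abs{\omega' - \omega} < N$, one then has $\omega' \pm 1 \in V_m$. Hence $s_m(\omega') \geq 1$, by \eqref{concave}, and $s_m(\omega') - s_{m'}(\omega') \geq 2$ for $m' \neq m$. So $\mu_m(\omega') \geq 1$, and $\xi_g = 1$ for the $g \in m + N\Int$ with $\omega \in [g, g + N)$.

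If $U$ meets no $V_m$, then all the functions $s_m$ are negative on $U$. If $U$ met $W_m$ for a marker $m$, then $U \subseteq W_m$, and \eqref{concave} would give $s_m(\omega) \geq 0$. So $s_m \leq -1$ on $U$ for every marker $m$, and this holds trivially for all other $m$. Thus $\mu_* \geq 1$ on $U$, and $\xi_g^* = 1$ for the $g \in N\Int$ with $\omega \in [g, g + N)$, as asserted.

A cut point within distance $N$ of $\Omega$ comes from a marker in $[-2P, \Lambda + 2P)$. By \eqref{sparse}, there are at most $3\Lambda/R$ such markers. Each has at most four cut points, and so at most
$$4(2N + 1)\frac{3\Lambda}{R} \leq \frac{36N}{R}\Lambda \leq \eps\Lambda$$
elements of $\Omega$ are within distance $N$ of a cut point. Any other element of $\Omega$ belongs to a block of weight $1$ of type (i), (ii), or (iii), unless it is one of the first $N$ integers after a head or one of the last $N$ integers of a period. There are at most $2N\Lambda/P \leq \eps\Lambda$ of these. This proves Condition (2).

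\emph{The control.} Let $\Phi$ and $\tau$ be as in Definition \ref{controllable}(2). For the block of type (i) with $g = aP + iN$, let all real coordinates of $\tau_b$ be equal to $i/R$. For a block of type (ii), let $\tau_b = (\tau_{(g, 1)}, ..., \tau_{(g, n)})$. For a block of type (iii), let $\tau_b = 0$. Let $(x, t)$ be as provided by Lemma \ref{blocks}.

Call a period lost if more than half of the blocks in its head fail. These blocks have total length more than $P/(2\kappa)$. So, by \eqref{failure}, the lost periods have total length at most
$$2\kappa \cdot \frac{16\eps}{c}\Lambda = \frac{32}{c\kappa}\Lambda.$$
If the period $[aP, (a + 1)P)$ is not lost, then $T^{aP}x \in S$. Hence $s_{aP} > 0$ on this period, which therefore meets no block of type (iii) with positive weight.

Remove from $\Omega$ the elements not covered by a block of weight $1$, the failing blocks, the heads, and the lost periods. Every remaining element belongs to a successful block of type (ii), and by \eqref{kappa} at least $(1 - \eta)\Lambda$ elements remain. Each such block has length $N$, and gives $n \geq \rho N$ indices $j$ with $\chi_j(x) = 1$ and $u_j(x) = \tau_j(x, t)$. This proves Definition \ref{controllable}(2).
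\end{proof}

\section{The raising theorem}\label{sec-raising}

In this section, let us show that controllable ports give rise to factors of large mean dimension. Denote by $I^\infty$ the Hilbert cube, and regard each cube $I^m$ as a subset of $I^\infty$ by appending zeros. By a \emph{rational $2$-polyhedron} let us mean a finite union of (possibly degenerate) triangles with rational vertices in some $I^m$.

\begin{lem}[cf.~\cite{Dra}]\label{peano}
There is a map $\gamma: I^5 \to I^\infty$ which has a continuous section over every rational $2$-polyhedron.
\end{lem}

\begin{proof}
Denote by $\Pi$ the topological disjoint union of the countably many rational $2$-polyhedra. The inclusions define a map $\Pi \to I^\infty$, which extends to the Stone--\v{C}ech compactification $\beta\Pi$, and $\dim \beta\Pi = \dim \Pi \leq 2$ (see \cite{Eng}). By Marde\v{s}i\'c's theorem (\cite{Mar}), a map from a compact Hausdorff space of dimension at most $2$ to a compact metrizable space factors through a compact metrizable space $M$ of dimension at most $2$. By the Menger--N\"obeling theorem, one may assume that $M \subseteq I^5$. Extend the map $M \to I^\infty$ to $I^5$ by Tietze's theorem. The restrictions of the map $\Pi \to M$ to the summands are the required sections.
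\end{proof}

Fix such a map $\gamma$. For $K = 2, 3, ..., \infty$, denote by $\gamma_K: I^5 \to I^K$ the map consisting of its first $K$ coordinates. Given a finite family of ports $(\chi_l, u_l)_{l \in L}$, denote by $Y_K$ the image of the map
$$X \ni x \mapsto \big(\chi_j(x)\, \gamma_K(u_j(x))\big)_{j \in \Gamma \times L} \in (I^K)^{\Gamma \times L}.$$
With the shift action $(g'y)_{(g, l)} = y_{(gg', l)}$, the space $Y_K$ is a factor of $X$.

\begin{prop}\label{raising}
If the ports are $(\rho, \eta)$-controllable, with $\eta < 1/25$, then
$$(1 - 25\eta)\rho K \leq \mdim(Y_K, \Gamma) \leq (1 + \eta)\rho K, \quad K = 2, 3, ..., \infty.$$
\end{prop}

\begin{proof}
For the upper bound, assume that $K < \infty$. Any finite open cover $\alpha$ of $Y_K$ is refined by one which depends only on the coordinates in $W \times L$, for some finite set $W \subseteq \Gamma$. So $\mathcal D(\bigvee_{g \in \Omega} g^{-1}\alpha)$ is at most the dimension of the projection of $Y_K$ to the coordinates in $W\Omega \times L$. For $\Omega$ as in Definition \ref{controllable}, this projection lies in a finite union of cubes of dimension at most
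$$(1 + \eta)\rho K\abs{\Omega} + K\abs{L}\abs{W\Omega \setminus \Omega}.$$
The upper bound follows.

For the lower bound, let $k$ be an integer with $2 \leq k \leq K$, and let $M$ be a real number with $\mdim(Y_K, \Gamma) < M$. It is enough to show that
\begin{equation}\label{goal}
(1 - 25\eta)\rho k \leq M.
\end{equation}

\emph{Step 1: a map $\theta$ with few fixed coordinates.} Define $e: Y_K \to (\Real^k)^L$ by letting $e(y)_l$ be four times the vector of the first $k$ coordinates of $y_{(1, l)}$, where $1$ is the identity of $\Gamma$. Choose $M'$ with $\mdim(Y_K, \Gamma) < M' < M$, and $\eps > 0$ with
$$(1 + \eps)M' + 2\eps k\abs{L} \leq M.$$
By \eqref{limit}, there is a F{\o}lner sequence of sets $F$ with $w(e^F) \leq M'\abs{F}$. Let $\mathcal F$ be as provided by Theorem \ref{tiling}. For each $F \in \mathcal F$, choose a map which is admissible for $e^F$ and has at most $M'\abs{F}$ zero coordinates at each point. By Remark \ref{open} and the Stone--Weierstrass theorem, these maps may be taken to be polynomials in the first $m$ coordinates of the points $y_j$, $j \in W \times L$, for some finite set $W \subseteq \Gamma$ and some integer $m$ with $k \leq m \leq K$.

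Fix a set $\Omega$ as in Definition \ref{controllable}, so invariant that Theorem \ref{tiling} applies, and that all but $\eps\abs{\Omega}$ of its elements $\omega$ satisfy $WF^{-1}\omega \subseteq \Omega$ for every $F \in \mathcal F$. Put
$$J = \Omega \times L \quad \text{and} \quad V = (\Real^m)^J,$$
and denote by $Z \subseteq V$ the projection of $Y_K$, that is, the set of points
$$z(x) = \big(\chi_j(x)\, \gamma_m(u_j(x))\big)_{j \in J}, \quad x \in X.$$
The tiles $Fg$ with $Wg \subseteq \Omega$ cover all but at most $2\eps\abs{\Omega}$ elements of $\Omega$. For each covered element, select one such tile containing it, and take the corresponding coordinates of the translated admissible map. For the other elements, take the coordinates of $e^\Omega$ itself. One obtains a polynomial map $h: V \to (\Real^k)^J$ such that, for all $z \in Z$,
$$\nu(h(z)) \leq M\abs{\Omega}, \quad \text{and} \quad h_{j, i}(z)\, z_{j, i} > 0 \ \text{ if } \abs{z_{j, i}} \geq \tfrac{1}{4} \quad (j \in J,\ i \leq k).$$
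After rescaling, $\norm{h} \leq 1/4$ on $Z$.

Write $[t]$ for the truncation of a real number $t$ to $[-\frac14, \frac14]$, and define $\theta: V \to V$ by
$$\theta_{j, i}(z) = [z_{j, i}] - [h_{j, i}(z)] \ \text{ if } i \leq k, \qquad \theta_{j, i}(z) = 0 \ \text{ if } i > k.$$
Then $\theta$ is locally Lipschitz and $\norm{\theta} \leq 1/2$. For $z \in Z$ and $i \leq k$, the number
$$z_{j, i} - \theta_{j, i}(z) = (z_{j, i} - [z_{j, i}]) + h_{j, i}(z)$$
can vanish only if $h_{j, i}(z) = 0$. So, by compactness, there is $\delta \in (0, 1/2)$ such that
\begin{equation}\label{few}
\abs{\{(j, i) : i \leq k,\ \abs{z_{j, i} - \theta_{j, i}(z)} \leq \delta\}} \leq M\abs{\Omega}, \qquad z \in V,\ \dist(z, Z) \leq 3\delta.
\end{equation}

\emph{Step 2: general position.} Choose a Lipschitz map $\gamma': I^5 \to \Real^m$ with $\norm{\gamma' - \gamma_m} \leq \delta$. Choose a triangulation of $I^m$ with rational vertices and simplices of diameter at most $\delta$. Denote by $G$ its $1$-skeleton. Denote by $\Sigma$ the dual skeleton, i.e., the subcomplex of the barycentric subdivision spanned by the barycentres of the simplices of dimension at least two. Then $\dim \Sigma = m - 2$. Every simplex of the subdivision is the join of a face in $G$ and a face in $\Sigma$ (one of which may be empty). Projection along the join lines gives a map
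$$r: I^m \setminus \Sigma \to G, \qquad \norm{r(v) - v} \leq \delta.$$

Let $A$, $B$, $C$ be disjoint subsets of $J$. Consider the parameters
$$v \in (I^m)^J, \quad (s_j) \in [0, 1]^{B \cup C}, \quad (\zeta_j, b_j, b'_j)_{j \in B} \in ([0, 1] \times I^5 \times I^5)^B,$$
and associate with them the point $\hat z \in V$ given by
\begin{equation}\label{zhat}
\hat z_j =
\begin{cases}
v_j, & j \in A, \\
\zeta_j\big(s_j v_j + \gamma'(b_j) - \gamma'(b'_j)\big), & j \in B, \\
s_j v_j, & j \in C, \\
0, & \text{otherwise}.
\end{cases}
\end{equation}
Then
$$\Psi_{A, B, C} := v - \theta(\hat z) \in V$$
is a Lipschitz function of the parameters. The parameters with $v_j \in \Sigma$ for all $j \in C$ form a polyhedron of dimension
$$(m\abs{J} - 2\abs{C}) + (\abs{B} + \abs{C}) + 11\abs{B} = \dim V - \abs{C} + 12\abs{B}.$$
If $\abs{C} > 12\abs{B}$, the image of this polyhedron under $\Psi_{A, B, C}$ has Lebesgue measure zero in $V$. There are only finitely many triples $(A, B, C)$, so one can choose $a \in V$, with $\norm{a} \leq \delta$, outside all these images. By compactness, there is then $\beta > 0$ such that, for every triple and all values of the parameters,
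\begin{equation}\label{twelve}
\Psi_{A, B, C} = a \quad \text{and} \quad \dist(v_j, \Sigma) < \beta \ \text{ for all } j \in C \qquad \Longrightarrow \qquad \abs{C} \leq 12\abs{B}.
\end{equation}

\emph{Step 3: the fixed point equation.} Set
$$s(v) = \min\{1,\ \dist(v, \Sigma)/\beta\}, \quad v \in I^m.$$
The map $v \mapsto s(v) r(v)$, taken to be $0$ on $\Sigma$, is continuous. Its values lie in the cone $\{ty : t \in [0, 1],\ y \in G\}$, which is a rational $2$-polyhedron. Composing it with a section of $\gamma$, one obtains a map $\lambda: I^m \to I^5$ with $\gamma_m(\lambda(v)) = s(v) r(v)$. In particular,
$$\norm{\gamma'(\lambda(v)) - s(v)v} \leq 2\delta, \quad v \in I^m.$$

For $x \in X$ and $v \in (I^m)^J$, define
\begin{align*}
\tau_j(x, v) &= \lambda(v_j), \\
\hat z_j(x, v) &= \chi_j(x)\big(s(v_j) v_j + \gamma'(u_j(x)) - \gamma'(\lambda(v_j))\big), \\
\Phi(x, v) &= \theta(\hat z(x, v)) + a.
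\end{align*}
Note that $\Phi$ takes values in $(I^m)^J$, and that
\begin{equation}\label{close}
\norm{\hat z(x, v) - z(x)} \leq 3\delta.
\end{equation}

By Definition \ref{controllable}(2), there is $(x, v)$ such that $\Phi(x, v) = v$ and the set
$$J_0 = \{j \in J : \chi_j(x) = 1,\ u_j(x) = \lambda(v_j)\}$$
has at least $(1 - \eta)\rho\abs{\Omega}$ elements. Put
$$A = \{j \in J_0 : s(v_j) = 1\}, \quad B = \{j \in J \setminus J_0 : \chi_j(x) > 0\}, \quad C = J_0 \setminus A.$$
By Definition \ref{controllable}(1), $\abs{B} \leq 2\eta\rho\abs{\Omega}$.

For $j \in J_0$, the two terms involving $\gamma'$ in $\hat z_j(x, v)$ cancel. So $\hat z(x, v)$ is of the form \eqref{zhat}, with
$$s_j = s(v_j), \quad \zeta_j = \chi_j(x), \quad b_j = u_j(x), \quad b'_j = \lambda(v_j).$$
The equation $\Phi(x, v) = v$ says that $\Psi_{A, B, C} = a$ at these parameters, and $\dist(v_j, \Sigma) < \beta$ for $j \in C$. By \eqref{twelve}, $\abs{C} \leq 24\eta\rho\abs{\Omega}$, and therefore
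$$\abs{A} \geq (1 - 25\eta)\rho\abs{\Omega}.$$
On the other hand,
$$\hat z_j(x, v) - \theta_j(\hat z(x, v)) = v_j - \theta_j(\hat z(x, v)) = a_j, \quad j \in A.$$
Since $\norm{a} \leq \delta$, it follows from \eqref{close} and \eqref{few} that $k\abs{A} \leq M\abs{\Omega}$. This proves \eqref{goal}, as desired.
\end{proof}

\begin{thm}\label{main}
Let $T$ be a homeomorphism of a compact metrizable space $X$ with $\mdim(X, T) > 0$. Then $(X, T)$ has a factor of infinite mean dimension. Moreover, the mean dimensions of the factors of $(X, T)$ are dense in $[0, \infty]$.
\end{thm}

\begin{proof}
By Lemma \ref{positive}, there is $f: X \to \Real$ with $c = \mdim(\alpha_f) > 0$. By Proposition \ref{ports-Z}, there is a $(c/20, 1/50)$-controllable family of ports. By Proposition \ref{raising}, the corresponding factor $Y_\infty$ has infinite mean dimension.

Let $t \in (0, \infty)$ and $\eta \in (0, 1/25)$ be arbitrary. Choose an integer $K \geq 2$ such that $\rho := t/K \leq c/20$, and choose a $(\rho, \eta)$-controllable family of ports. Then the mean dimension of the factor $Y_K$ lies between $(1 - 25\eta)t$ and $(1 + \eta)t$.
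\end{proof}

\begin{cor}\label{dichotomy}
For any homeomorphism of a compact metrizable space, either every factor has mean dimension zero, or some factor has infinite mean dimension.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to a factor of positive mean dimension, if there is one.
\end{proof}

\begin{cor}\label{embedding}
A homeomorphism of positive mean dimension has a factor which embeds in none of the cubical shifts $([0, 1]^n)^\Int$, $n = 1, 2, ...$. If each factor of a minimal homeomorphism embeds in some cubical shift, then all its factors embed in $[0, 1]^\Int$.
\end{cor}

\begin{proof}
A subsystem of $([0, 1]^n)^\Int$ has mean dimension at most $n$ (\cite{LW}), and so the first statement follows from Theorem \ref{main}. In the second statement, all factors have mean dimension zero, by Corollary \ref{dichotomy}. An infinite minimal system of mean dimension less than $1/36$ embeds in $[0, 1]^\Int$ (Theorem 5.1 of \cite{Lin-99}), and so does a periodic orbit.
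\end{proof}

\begin{cor}\label{radius}
Let $T$ be a minimal homeomorphism of an infinite compact metrizable space $X$. If $\mathrm{C}(X) \rtimes \Int$ does not absorb the Jiang--Su algebra, then there is a factor $Y$ of $X$ such that the simple sub-C*-algebra $\mathrm{C}(Y) \rtimes \Int$ has infinite radius of comparison.
\end{cor}

\begin{proof}
By \cite{EN-zero}, mean dimension zero would imply absorption of the Jiang--Su algebra. So Theorem \ref{main} gives a factor $Y$ of infinite mean dimension, which is necessarily infinite and minimal. For such a system, the radius of comparison of the crossed product is half the mean dimension, the value $\infty$ included (\cite{OAI}; see also \cite{EN-rc}).
\end{proof}

\section{A generalized version for actions with the uniform Rokhlin property}

Note that the assumption $\Gamma = \Int$ entered the proof of Theorem \ref{main} only through Proposition \ref{ports-Z}. In this section, let us construct controllable ports from Rokhlin towers instead.

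\begin{defn}[cf.~Definition 3.1 of \cite{Niu-URP}]
The system $(X, \Gamma)$ has the \emph{uniform Rokhlin property} if, for any $\eps > 0$, there are finitely many open sets $U_s \subseteq X$ and finite sets $F_s \subseteq \Gamma$, as invariant as desired, such that the sets $gU_s$, for all $s$ and all $g \in F_s$, are mutually disjoint, and their union has measure greater than $1 - \eps$ for every invariant Borel probability measure.
\end{defn}

Every free minimal $\Int^d$-action has this property (\cite{Niu-Zd}).

\begin{thm}\label{main-URP}
Let $\Gamma$ be a countably infinite amenable group, and let $(X, \Gamma)$ have the uniform Rokhlin property and positive mean dimension. Then $(X, \Gamma)$ has a factor of infinite mean dimension, and the mean dimensions of its factors are dense in $[0, \infty]$.
\end{thm}

\begin{proof}
Let $f$, $c$, and $\rho$ be as in Section \ref{sec-ports}, and let $\eta > 0$. As in the proof of Theorem \ref{main}, it is enough to construct a $(\rho, \eta)$-controllable family of ports. Choose $\eps \in (0, c/20]$ such that
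$$(\rho + \eps)(1 + \eps) \leq (1 + \eta)\rho \quad \text{and} \quad 2\eps + \frac{16\eps}{c} \leq \eta.$$
Choose towers $(F_s, U_s)$ for $\eps$ such that all the sets $F_s$ are good. On replacing $(F_s, U_s)$ by $(F_s g^{-1}, gU_s)$ for some $g \in F_s$, one may assume that $1 \in F_s$.

Since the set of invariant probability measures is compact, there is $\psi: X \to [0, 1]$, with compact support in $\bigcup_s F_s U_s$, such that $\int \psi \, d\mu > 1 - \eps$ for all such measures $\mu$. Then, for every sufficiently invariant $\Omega$,
\begin{equation}\label{orbit}
\sum_{\omega \in \Omega} \psi(\omega x) > (1 - \eps)\abs{\Omega}, \quad x \in X,
\end{equation}
as otherwise a limit of empirical measures would violate the choice of $\psi$. Choose compact sets $U'_s \subseteq U_s$ such that $\bigcup_s F_s U'_s$ contains the support of $\psi$. Choose $\chi_s: X \to [0, 1]$ equal to $1$ on $U'_s$ and to $0$ outside $U_s$. Consider the ports
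$$(\chi_s, (D_{F_s})_i), \quad i = 1, ..., n_{F_s},$$
for all $s$. Since the levels of the towers are disjoint, for each $x$ the sets $F_s g$ with $\chi_s(gx) > 0$ are mutually disjoint.

Let $\Omega$ be so invariant that \eqref{orbit} and Theorem \ref{fixed} apply, that $\abs{\bigcup_s F_s\Omega} \leq (1 + \eps)\abs{\Omega}$, and that all but $\eps\abs{\Omega}$ of its elements $\omega$ satisfy $F_s F_s^{-1}\omega \subseteq \Omega$ for every $s$. By \eqref{nF} and disjointness, the number of indices counted in Definition \ref{controllable}(1) is at most
$$(\rho + \eps)\Big|\bigcup_s F_s\Omega\Big| \leq (1 + \eta)\rho\abs{\Omega}.$$

Consider the blocks $F_s g \subseteq \Omega$, with weights $x \mapsto \chi_s(gx)$. For these one has $g \in \Omega$. They satisfy Condition (1) of Lemma \ref{blocks}, and, by \eqref{orbit} and the choice of $\Omega$, also Condition (2). Given $\Phi$ and $\tau$, apply that lemma with $\tau_b = (\tau_{(g, (s, i))})_{i}$. The successful blocks cover at least
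$$\Big(1 - 2\eps - \frac{16\eps}{c}\Big)\abs{\Omega} \geq (1 - \eta)\abs{\Omega}$$
elements of $\Omega$. By \eqref{nF}, they give at least $(1 - \eta)\rho\abs{\Omega}$ indices as in Definition \ref{controllable}(2), as desired.
\end{proof}

\begin{rem}
For $\Gamma = \Int$, Theorem \ref{main} shows that the uniform Rokhlin property is not needed. Can it be omitted for every amenable group? By Proposition \ref{raising}, it would be enough to find a $(\rho, \eta)$-controllable family of ports for one $\rho > 0$ and one $\eta < 1/25$.
\end{rem}

\end{document}
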